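\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Theta invariants of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the behaviour under finite covers of the Theta invariant and of the higher perturbative Chern--Simons invariants of rational homology spheres. The covers may be irregular and may be branched over any link. We prove that the invariant with $n+1$ loops depends linearly on the function that counts the sheets fixed by $n+1$ given monodromies. This gives exact relations between the Casson--Walker invariants of different covers, and we show that there are no other universal linear relations. The proof uses a propagator pushed forward from the Galois closure. It is singular along the branch locus, and an explicit homotopy on the solid torus shows that the singularity only produces a local anomaly.
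\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine all universal linear relations between the perturbative Chern--Simons invariants of the finite covers of a 3-manifold.

Expanding the Chern--Simons partition function around the trivial connection gives invariants $z_1,z_2,\dots$ of rational homology spheres, where $z_n$ is a sum over connected trivalent graphs with $n+1$ loops \cite{AS,Ko,BC1,KT,L1}. The first is the Theta invariant, a multiple of the Casson--Walker invariant $\lambda$ \cite{KT,L2}. Cattaneo, Mnev and Wernli \cite{CMW} computed it on lens spaces by gluing two solid tori. For a Manin triple they found the Dedekind sum $\frac12 s(q,p)$ plus a framing term, and they asked how to reach a larger class of 3-manifolds.

Lens spaces can be generalized in two ways. They are the manifolds of Heegaard genus one, and they are also the covers of $S^3$ branched over the Hopf link. We follow the second description, which loses nothing: every closed oriented 3-manifold is a cover of $S^3$ branched over the figure-eight knot \cite{HLM}. Our model is the classical formula
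\begin{equation}\label{eq:cot}
p\,s(q,p)=\frac14\sum_{k=1}^{p-1}\cot\frac{\pi k}{p}\cot\frac{\pi kq}{p}.
\end{equation}
It expresses $|H|\,\lambda(S^3/H)$, for a cyclic group $H\subset U(1)^2$ acting freely, as the sum over $H$ of a function that does not depend on $H$. We shall see that a formula of this kind holds for all links, all groups and all loop orders, provided that one sums over tuples of group elements.

\subsection{Main results}
Let $B$ be a closed connected oriented 3-manifold, let $L\subset B$ be a link, possibly empty, and put $\pi=\pi_1(B\setminus L)$. A finite transitive $\pi$-set $X$ defines a cover $M_X\to B$ branched over $L$. Put
\[
\fix_X(g_0,\dots,g_n)=\#\{x\in X : g_0x=\dots=g_nx=x\}.
\]
This is a locally constant function on $\widehat\pi^{\,n+1}$, where $\widehat\pi$ is the profinite completion. The invariant $z_n$ takes values in the space $\calA_n$ of connected trivalent graphs with $2n$ vertices modulo AS and IHX.

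\begin{thm}\label{thm:main}
For every $(B,L)$ and every $n\ge1$ there is a linear map $\theta_n$ from the locally constant functions on $\widehat\pi^{\,n+1}$ to $\calA_n$ such that
\[
z_n(M_X)=\theta_n(\fix_X)
\]
whenever $M_X$ is a rational homology sphere.
\end{thm}

Nothing is assumed about the homology of the Galois closure of $M_X$. In particular, the single distribution $\theta_n$ of the figure-eight knot gives $z_n$ of every rational homology sphere. The number $n+1$ is optimal, in the following strong sense.

\begin{thm}\label{thm:relations}
Let $G$ be a finite group, let $a_H$ be real numbers indexed by its subgroups, and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_H a_H\,|(G/H)^K|=0$ for every subgroup $K$ generated by $n+1$ elements.
\item[(ii)] $\sum_H a_H\,z_n(N/H)=0$ for every regular $G$-cover $N$ branched over a link, such that $N/H$ is a rational homology sphere whenever $a_H\neq0$.
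\item[(iii)] $\sum_H a_H\,z_n(N/H)=0$ for every free action of $G$ on a rational homology sphere $N$.
\end{enumerate}
\end{thm}

The relations can be written out using the M\"obius function $\mu$ of the lattice of subgroups.

\begin{cor}\label{cor:explicit}
Let the rational homology sphere $N$ be a regular $G$-cover branched over a link.
\begin{enumerate}
\item[(a)] If $G$ is not generated by $n+1$ elements, then $\sum_{H\le G}\mu(H,G)\,|H|\,z_n(N/H)=0$.
\item[(b)] If $G=(\Z/p)^3$ with $p$ prime, then
\begin{equation}\label{eq:cube}
p\bigl(\lambda(N/G)-\lambda(N)\bigr)=\sum_{|H|=p^2}\lambda(N/H)-\sum_{|H|=p}\lambda(N/H).
\end{equation}
\item[(c)] If $G$ is abelian, then $z_n(N)$ is a linear combination of those $z_n(N/H)$ for which $G/H$ is generated by $n+1$ elements. The coefficients depend only on $G$ and $n$.
\end{enumerate}
\end{cor}

The proof expresses $\theta_n$ through Feynman integrals, equivariant signatures and Euler characteristics, and terms attached to the components of $L$. We do not evaluate these integrals in closed form. So the structure of \eqref{eq:cot} is extended to all rational homology spheres, but its explicitness is not.

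\subsection{Plan of the paper}
Section \ref{sec:CS} reviews the invariants $z_n$ and rewrites them without a framing. Section \ref{sec:height} contains the group theory. In Section \ref{sec:torus} we compare two propagators on a branched solid torus. Section \ref{sec:singular} constructs the singular propagator of a quotient and proves a variation formula for it. Theorem \ref{thm:main} is proved in Section \ref{sec:quotient}, and the remaining statements in Section \ref{sec:relations}. Earlier work is discussed in Section \ref{sec:compare} and open questions in Section \ref{sec:outlook}.

\section{Perturbative Chern--Simons invariants}\label{sec:CS}

We fix $n\ge1$ and put $V=\{1,\dots,2n\}$. Coefficients are real unless stated otherwise.

\subsection{Graphs}
Let $\Gamma$ be a connected trivalent graph with vertex set $V$ and directed edges. Its half-edges can be listed edge by edge. Given cyclic orders at the vertices, they can also be listed vertex by vertex. We define $[\Gamma]\in\calA_n$ using cyclic orders for which the two lists differ by an even permutation.

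\begin{lem}\label{lem:graphs}
If $\Gamma$ has a bridge, then $[\Gamma]=0$. If $\Gamma$ has no bridge, and exactly two edges $(a,b)$, $(a',b')$ lead from $A\subset V$ to its complement, then replacing them by $(a,b')$, $(a',b)$ changes the sign of $[\Gamma]$.
\end{lem}
\begin{proof}
The IHX relation implies the usual sliding relation: attaching a further edge in turn to each edge leaving a subgraph gives a sum equal to zero. For a subgraph with one leg this is the first claim. For a subgraph with two legs it allows us to slide the subgraph past a vertex. Three slides around one vertex bring it back to its edge, reversed. So reversing it while keeping all cyclic orders preserves the class. The reversal is a transposition in the list of half-edges, which accounts for the sign.
\end{proof}

Call a form in two points \emph{odd} if it changes sign when they are exchanged. For an odd 2-form $\omega$ put
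\[
\Omega(\omega)=\frac1{(2n)!}\sum_\Gamma\frac{[\Gamma]}{\prod_{i<j}m_{ij}!}\bigwedge_{(i,j)\in\Gamma}\omega(x_i,x_j).
\]
The sum is over connected trivalent graphs on $V$ without self-loops, and $m_{ij}$ is the number of edges between $i$ and $j$. The summands do not depend on the directions of the edges.

\subsection{The invariants}
Fix a smooth odd function $F\colon\R\to\R$ equal to $\frac12$ on $[1,\infty)$. On $(\C\times\R)\setminus0$ put
\begin{equation}\label{eq:eta0}
\eta_0(z,t)=\frac1{2\pi}\,\dr\arg z\wedge\dr F(t/|z|).
\end{equation}
This is the pullback of a smooth form on $S^2$ of integral one. It is invariant under rotations of $z$ and changes sign under the antipodal map.

Let $M$ be an oriented rational homology sphere, with an oriented chart centred at a point $\infty$. Let $C_V(M)$ be the usual compactification of the space of configurations of $V$ in $M\setminus\infty$. The space $C_2(M)$ of two points $x,y$ has four faces. On $\de_\Delta$ the points collide, while on $\de_x$, $\de_y$ and $\de_{xy}$ the indicated points go to $\infty$. It has the cohomology of $S^2$, so that
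\begin{equation}\label{eq:H2}
H^2(C_2(M),\de C_2(M))=0.
\end{equation}
For an odd 2-form $\omega$ on $C_2(M)$ put $I(\omega)=\int_{C_V(M)}\Omega(\omega)$.

The map $x\mapsto-x/|x|^2$ identifies the punctured chart with a neighbourhood of infinity in $\R^3$. Let $\tau$ be a framing of $M\setminus\infty$ that is standard there. The direction from $x$ to $y$ defines a map $\de C_2(M)\to S^2$. The pullback of $\eta_0$ extends to a closed odd form $\omega_\tau$ on $C_2(M)$.

\begin{thm}[{\cite{Ko,KT,L1,L2}}]\label{thm:KKT}
There is a constant $\beta_n\in\calA_n$ such that
\[
z_n(M)=I(\omega_\tau)-p_1(\tau)\beta_n
\]
depends only on $M$. Here $p_1(\tau)$ is the relative Pontryagin number of a cobordism of signature zero from the standard framed $\R^3$. Moreover, $z_1(M)$ is $\frac12\lambda(M)$ times the theta graph, where $\lambda$ is half of Walker's invariant.
\end{thm}

\subsection{Variation of the propagator}
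The next lemma is standard \cite{KT,L1}. We recall the argument because we shall need it again.

\begin{lem}\label{lem:variation}
Let $\omega$ be a closed odd 2-form and $\xi$ an odd 1-form on $C_2(M)$. Assume that on $\de_x$ the form $\omega$ is pulled back from the sphere of directions of $x$ at $\infty$, and that $\xi$ pulls back to zero there. Then $I(\omega+\dr\xi)-I(\omega)$ is the integral of $\Omega(\omega+\dr(u\xi))$, with $u\in[0,1]$, over $[0,1]$ times the two faces on which all points collide, in $M\setminus\infty$ or at $\infty$.
\end{lem}
\begin{proof}
Apply Stokes' theorem on $[0,1]\times C_V(M)$. Let $A\subsetneq V$, and let $\Gamma_A$ be the subgraph induced on $A$.

Suppose that $A$ goes to $\infty$. The remaining points enter the integrand only through edges with both ends outside $A$. These have total degree less than $3|V\setminus A|$, so the integral vanishes.

Suppose that $A$ collides in $M\setminus\infty$. If $\Gamma_A$ is a single edge, the terms cancel by IHX. If $\Gamma_A$ is disconnected, or if $|A|\ge3$ and $\Gamma_A$ has a univalent vertex, the integrand is pulled back from a space of smaller dimension. Otherwise $\Gamma_A$ has a bivalent vertex. Reflecting that vertex in the midpoint of its two neighbours preserves the integrand and reverses the orientation.
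\end{proof}

Let $E\to Y$ be an oriented vector bundle of rank three. An \emph{angular form} on $E$ is a closed 2-form $\eta$ on its sphere bundle that has fibre integral one and is anti-invariant under the antipodal map. The anti-invariant cohomology of the sphere bundle is $H^{\bullet-2}(Y)$. Hence angular forms exist, and any two differ by the differential of an anti-invariant 1-form. That 1-form can be chosen to vanish near a closed set around which the two agree. It also follows that an angular form given near a closed set extends to $Y$.

Let $\An(\eta)$ be the integral of $\Omega(\eta)$ over the configurations of $V$ in the fibres of $E$, modulo translations and dilations. This is an $\calA_n$-valued 4-form on $Y$. We fix its sign so that the first face in Lemma \ref{lem:variation} contributes $\int\An$. It is natural under pullback, and it is closed by the argument of that lemma. It therefore represents a characteristic class, which must be $b_np_1(E)$ for some $b_n\in\calA_n$. The same naturality applies relative to the boundary. Thus, if $Y$ is a compact oriented 4-manifold and $\eta=\eta_0$ in a trivialization $\tau$ over $\de Y$, then
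\begin{equation}\label{eq:p1}
\int_Y\An(\eta)=b_n\,p_1(E,\tau).
\end{equation}

\subsection{A formula without framings}
Framings do not lift to branched covers, so we need more flexible boundary conditions.

\begin{defn}\label{def:prop}
Let $\eta$ be an angular form on $TM$ that equals $\eta_0$ near $\infty$ in the chart. A \emph{propagator} for $\eta$ is a closed odd 2-form on $C_2(M)$ whose pullbacks to $\de_\Delta$, $\de_x$ and $\de_{xy}$ are
\[
\eta,\qquad\eta_0(x),\qquad\eta_0(y-x)+\eta_0(x)-\eta_0(y).
\]
\end{defn}

Propagators exist for every $\eta$. This is the case of the trivial group in Section \ref{sec:construction}.

\begin{prop}\label{prop:closed}
There is a constant $c_n\in\calA_n$ with the following property. Let $\omega$ be a propagator for $\eta$. Let $W$ be a compact oriented Riemannian 4-manifold whose boundary consists of $k\ge1$ copies of $M$. Let $\tilde\eta$ be an angular form on the bundle $\Lambda^+W$ of self-dual 2-forms that restricts to $\eta$ under $\Lambda^+W|_M\cong TM$. Then
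\begin{equation}\label{eq:closed}
z_n(M)=I(\omega)+c_n+\frac1k\Bigl(b_n\bigl(3\sigma(W)+2\chi(W)\bigr)-\int_W\An(\tilde\eta)\Bigr).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:H2}, an odd primitive on $\de C_2(M)$ of a closed odd 2-form on $C_2(M)$ extends to an odd primitive on $C_2(M)$. To apply Lemma \ref{lem:variation} it is therefore enough to give primitives on the boundary.

Since $\pi_2(SO(3))=0$, one fixed modification inside the coordinate ball turns every $\tau$ into a framing $\bar\tau$ of $M$ that is the coordinate framing near $\infty$. Let $\omega_{\bar\tau}$ be a propagator for $\bar\tau^*\eta_0$. The boundary values of $\omega_\tau$ and $\omega_{\bar\tau}$ differ only on $\de_{xy}$ and on the part of $\de_\Delta$ over the ball, and there they do not depend on $M$.

For $M=S^3$ choose an odd primitive of the difference. It is closed on $\de_x$, on $\de_y$, and on the part of $\de_\Delta$ outside the ball. These three sets are disjoint and simply connected, so we can make it vanish on them. Extended by zero, its boundary value serves for every $M$. By Lemma \ref{lem:variation}, $I(\omega_{\bar\tau})-I(\omega_\tau)$ is a universal constant.

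Up to sign and a universal constant, $p_1(\tau)$ is the signature defect $\df(\bar\tau)$, defined by
\[
k\df(\bar\tau)=p_1(TW,\bar\tau)-3\sigma(W).
\]
Hence $z_n(M)=I(\omega_{\bar\tau})-b\df(\bar\tau)+c_n$ for universal $b$ and $c_n$. Lemma \ref{lem:variation} and \eqref{eq:p1}, applied to $[0,1]\times M$, show that $I(\omega_{\bar\tau})-b_n\df(\bar\tau)$ is also independent of $\tau$. As $\df(\bar\tau)$ does depend on $\tau$, we have $b=b_n$.

Finally, let $\eta_u$ be an angular form over $[0,1]\times M$ from $\bar\tau^*\eta_0$ to $\eta$, constant near $\infty$. Then
\[
I(\omega)-I(\omega_{\bar\tau})=\int\An(\eta_u),\qquad
\int_W\An(\tilde\eta)=b_n\,p_1(\Lambda^+W,\bar\tau)+k\int\An(\eta_u).
\]
The identity $p_1(\Lambda^+W,\bar\tau)=p_1(TW,\bar\tau)+2\chi(W)$ now gives \eqref{eq:closed}.
\end{proof}

\section{Functions of subgroups}\label{sec:height}

\begin{defn}
A vector-valued function $f$ on the subgroups of a finite group $G$ has \emph{height at most $r$} if there is a function $\varphi$ on $G^r$ with $f(H)=\sum_{\mathbf h\in H^r}\varphi(\mathbf h)$ for all $H$.
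\end{defn}

These functions form a vector space, which increases with $r$. Constants have height zero. Multiplication by $|H|$ raises the height by at most one.

\begin{lem}\label{lem:mobius}
A function $f$ has height at most $r$ if and only if $\tilde f(K)=\sum_{H\le K}\mu(H,K)f(H)$ vanishes for every $K$ that is not generated by $r$ elements.
\end{lem}
\begin{proof}
The function $\tilde f$ is characterized by $f(H)=\sum_{K\le H}\tilde f(K)$. If $f$ comes from $\varphi$, then $\tilde f(K)$ is the sum of $\varphi$ over the $r$-tuples that generate $K$. Conversely, choose one generating $r$-tuple for each $K$ that has one. Let $\varphi$ equal $\tilde f(K)$ on that tuple, and zero on all tuples not chosen.
\end{proof}

Let $\mathcal T$ be a finite $G$-set whose stabilizers $G_T$ are abelian groups on two generators. Suppose that vectors $a_T(K)$ are given for $K\le G_T$, with $a_{gT}(gKg^{-1})=a_T(K)$. We call a function of the form
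\[
f(H)=\sum_{T\in H\backslash\mathcal T}a_T(H\cap G_T)
\]
\emph{peripheral}.

\begin{lem}\label{lem:peripheral}
If $f$ is peripheral, then $|H|f(H)$ has height at most two.
\end{lem}
\begin{proof}
We have $|H|f(H)=\sum_{T\in\mathcal T}|H\cap G_T|\,a_T(H\cap G_T)$. Every subgroup of $G_T$ is generated by two elements. Apply Lemma \ref{lem:mobius} in $G_T$, and extend $\varphi$ by zero.
\end{proof}

\section{Propagators on the branched solid torus}\label{sec:torus}

Until the end of Section \ref{sec:quotient} we fix a finite quotient $G$ of $\pi$. Let $N\to B$ be the corresponding regular branched cover and $S\subset N$ the preimage of $L$. For $H\le G$ we write $\pr\colon N\to M_H=N/H$ for the quotient map.

\subsection{Coordinates}
Identify disjoint neighbourhoods of the components $L_j$ with $D\times\R/\Z$, where $D\subset\C$ is the unit disc. The meridian and longitude of $L_j$ generate an abelian subgroup $A_j\le G$. We call the components of the preimages of these neighbourhoods \emph{tubes}. The stabilizer $G_T$ of a tube $T\subset N$ over $L_j$ is conjugate to $A_j$.

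If the meridian has order $m$ in $G$, then $T$ has local coordinates $(z,t)$ in which the projection to $B$ is $(z^m,t)$. The changes of these coordinates, and the action of $G_T$, are rotations of $z$ combined with integer translations of $t$.

Let $d$ be the order of the subgroup of $H$ that fixes the core of $T$ pointwise. We use $(z^d,t)$ as local coordinates on $M_H$, so that $\pr$ is smooth. Both $d$ and the tube $\pr(T)$ with its coordinates are determined by $H\cap G_T$.

\subsection{The homotopy}
For $x=(z,t)$ and $y=(w,s)$, let $e'\in S^2$ be the direction of $(w^d-z^d,s-t)$. For $\zeta^d=1$, let $e_\zeta$ be the direction of $(\zeta w-z,s-t)$. The quotient has two natural local propagators: the smooth one, $\eta_0(e')$, and the sum over images, $\sum_\zeta\eta_0(e_\zeta)$. Put
\begin{equation}\label{eq:xi}
\xi_d=\frac1{2\pi}\sum_{\zeta^d=1}
\left[F\Bigl(\frac{s-t}{|\zeta w-z|}\Bigr)-F\Bigl(\frac{s-t}{|w^d-z^d|}\Bigr)\right]\dr\arg(\zeta w-z).
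\end{equation}
A \emph{model form} is the pullback of a smooth form on $(S^2)^{d+1}$ by $((e_\zeta)_\zeta,e')$.

\begin{lem}\label{lem:homotopy}
For $|z|,|w|\le\frac12$, the form $\xi_d$ is an odd model form, and
\[
\dr\xi_d=\eta_0(e')-\sum_\zeta\eta_0(e_\zeta).
\]
It is invariant under simultaneous rotations and vertical translations of both points, and under multiplication of $z$ or of $w$ by a $d$-th root of unity.
\end{lem}
\begin{proof}
We have $|w^d-z^d|\le d\,2^{1-d}|\zeta w-z|\le|\zeta w-z|$. So the bracket indexed by $\zeta$ vanishes whenever $|s-t|\ge|\zeta w-z|$. We may therefore multiply that term by a cutoff in $e_\zeta$ that vanishes near the poles, which shows that it is a model form. The differential follows from \eqref{eq:eta0} and
\[
\sum_\zeta\dr\arg(\zeta w-z)=\dr\arg(w^d-z^d).
\]
Exchanging the points replaces $\zeta$ by $\zeta^{-1}$ and changes the sign of each bracket. The invariance properties are clear from \eqref{eq:xi}.
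\end{proof}

Fix a smooth cutoff $\psi(|z|,|w|,|s-t|)$ that is symmetric in $z$ and $w$, equals one near the origin, and is supported where all three arguments are less than $\frac14$. The forms $\psi\xi_d$ on the various tubes extend, by the group action and by zero, to an odd $H\times H$-invariant form $\xi_H$ on $\{(x,y)\in N^2: y\notin Hx\}$.

\subsection{Angular forms on the quotients}\label{sec:etaH}
Choose $\infty\in N$ outside the tubes, and choose charts equivariantly at the points of $G\infty$. Fix a $G$-invariant angular form $\eta$ on $TN$ that equals $\eta_0$ in these charts and in the tubes. Over $\pr(N\setminus S)$ define
\[
\eta_H=\eta+\dr\xi_H|_{\de_\Delta}.
\]
The form $\sum_{\zeta\ne1}\eta_0(e_\zeta)$ is odd and is smooth across $\{x=y,\ z\ne0\}$, so it pulls back to zero there. By Lemma \ref{lem:homotopy}, $\eta_H$ therefore equals $\eta_0$ near $\pr(S)$ in the coordinates $(z^d,t)$. In particular it extends to an angular form on $TM_H$.

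Outside the tubes, $\eta_H$ is the pullback of a fixed angular form on $B$. Inside $\pr(T)$ it depends only on $H\cap G_T$.

\section{Singular propagators}\label{sec:singular}

\subsection{Construction}\label{sec:construction}
Choose a $G$-equivariant linear map from $H^\bullet(N)$ to closed representatives. Let $v$ be the representative of degree three and integral one. The K\"unneth representative of the class dual to the diagonal is
\[
\kappa=\pm\bigl(v(x)-v(y)\bigr)+\kappa',
\]
where $\kappa'$ is a sum of products of representatives of degrees one and two. It is odd and invariant under the diagonal action of $G$.

On the blow-up of $N^2$ along the diagonal, pull $\eta$ back to a collar of the boundary. Near $S$ and $G\infty$, use the direction of $y-x$ in our coordinates to do this. Multiply the result by a cutoff equal to one near the boundary. The differential of the product is a smooth form on $N^2$ that is cohomologous to $\kappa$, for the appropriate overall sign of $\kappa$.

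Adding a smooth form on $N^2$, averaging over $G$ and taking the odd part, we obtain an odd 2-form $\alpha$ on the blow-up with the following properties. It is invariant under the diagonal action of $G$, its boundary value is $\eta$, and $\dr\alpha=\kappa$. Near $(o,o)$, for $o\in S\cup G\infty$, it is $\eta_0(y-x)$ plus a smooth form on $N^2$.

For $H\le G$ put
\begin{equation}\label{eq:omegaH}
\omega_H(x,y)=\sum_{h\in H}\bigl(\alpha(x,hy)+\alpha(y,h\infty)+\alpha(h\infty,x)\bigr).
\end{equation}
This form is odd and $H\times H$-invariant. The terms containing $\infty$ follow Bott and Cattaneo \cite{BC1}.

Let $Z=\{(o,ho):o\in S,\ h\in H\}$, which is a disjoint union of circles. Let $Z_V\subset N^V$ be the set where $(x_i,x_j)\in Z$ for some $i\neq j$. Outside $Z_V$, points can meet modulo $H$ only where $\pr$ is a covering. So the blow-ups that define $C_V(M_H)$ can be performed on $N^V\setminus Z_V$. They give a noncompact manifold with corners $P_V$. The forms $\omega_H$ and $\xi_H$ are smooth on $P_2$.

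\begin{lem}\label{lem:omegaH}
If $M_H$ is a rational homology sphere, then $\omega_H$ is closed. On the faces of $P_2$ it has the boundary values of a propagator for $\eta$. Near $(o,o)\in Z$ it is $\sum_\zeta\eta_0(e_\zeta)$ plus a smooth form on $N^2$.
\end{lem}
\begin{proof}
The $H$-invariant parts of $H^1(N)$ and $H^2(N)$ vanish. Since the representatives were chosen equivariantly, $\kappa'$ disappears on summing over $H$. The terms containing $v$ cancel.

The sum $\sum_{h\neq1}\alpha(x,hy)$ is odd and is smooth across the diagonal outside $Z$, so it pulls back to zero there. The terms containing $\infty$ also cancel on the diagonal. This gives the value on $\de_\Delta$. On $\de_x$ the first two sums in \eqref{eq:omegaH} cancel, and the third gives $\eta_0(x)$. The remaining statements follow from the local form of $\alpha$.
\end{proof}

\subsection{Stokes' theorem at the branch locus}
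Call an odd $H\times H$-invariant form on $P_2$ \emph{admissible} if, near the diagonal of each core, it is the sum of a smooth form on $N^2$ and a model form having the symmetries listed in Lemma \ref{lem:homotopy}. We refer to the two summands as its smooth part and its model part. For an admissible 2-form put
\[
I(\omega)=|H|^{-2n}\int_{N^V}\Omega(\omega).
\]
For a form pulled back from $C_2(M_H)$ this agrees with the earlier definition.

We use the following facts \cite{HLTV}. A bounded oriented semialgebraic submanifold $Y\subset\R^l$ of dimension $r$ has finite volume. It has a boundary chain $\de Y$, which is an integral combination of oriented semialgebraic $(r-1)$-manifolds in $\overline Y\setminus Y$, and Stokes' formula holds for smooth forms on $\R^l$. Taking the boundary commutes with pushforward by continuous semialgebraic maps.

To apply this, cover $N^V$ by small products of charts. Use the coordinates of Section \ref{sec:torus} near $S$ and $G\infty$, and use charts related by $G$ for points in the same orbit. In such a product chart, let $\Phi$ record the following data.
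\begin{itemize}
\item The positions $x_i$.
\item The directions of those differences $hx_j-x_i$ and $h\infty-x_i$ that vanish at the centre of the chart.
\item The ratios $a/(a+b)$ of the lengths $a,b$ of two such differences with the same $i$.
\item The vector $e'$ of each pair that lies in $Z$ at the centre of the chart.
\end{itemize}
This is a bounded semialgebraic map on the complement of the collisions. Every integrand below is the pullback by $\Phi$ of a smooth form, so all our integrals converge absolutely. Over the complement of $Z_V$, the closure of the image of $\Phi$ is $P_V$, by the description of the compactification in \cite{Si}.

\begin{prop}\label{prop:stokes}
Let $\omega$ be a closed admissible 2-form with the boundary values of a propagator. Let $\xi$ be an admissible 1-form that pulls back to zero on the faces at infinity. Let $\eta_u$ be the pullback of $\omega_u=\omega+\dr(u\xi)$ to $[0,1]\times\de_\Delta$. Then
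\[
I(\omega+\dr\xi)-I(\omega)=\int_{[0,1]\times\pr(N\setminus S)}\An(\eta_u)+\sum_T\epsilon_T,
\]
where $T$ runs over the $H$-orbits of tubes. The vector $\epsilon_T$ depends only on $H\cap G_T$ and on the model parts of $\omega$ and $\xi$ in $T$. It vanishes if the model part of $\xi$ is zero.
\end{prop}
\begin{proof}
Take a partition of unity subordinate to the product charts, and apply Stokes' formula to the closed form $\Omega(\omega_u)$ in each of them. Over the complement of $Z_V$ we obtain the faces of $P_V$. The proof of Lemma \ref{lem:variation} applies to these without change and gives the first term on the right.

Consider the part of the boundary chain that lies over $Z_V$. Subdivide it so that on each piece there is a fixed set $A\subset V$, with $|A|\geq2$, consisting of exactly those points that lie in one orbit $Ho$ with $o\in S$.

Suppose that $A\neq V$, and let $\ell$ be the number of edges of $\Gamma$ leaving $A$. For $a\in A$ and $b\notin A$, the pair $(x_a,x_b)$ is away from $Z$ and from the diagonals. The form on an edge $(a,b)$ therefore restricts to $\omega_u(o,x_b)$. Hence the product over all edges that do not lie inside $A$ depends only on $u$, on $o\in S$, and on the components of $\Phi$ belonging to $V\setminus A$. So it is pulled back from a semialgebraic set of dimension at most
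\[
3|V\setminus A|+2.
\]
Its degree is $3|V\setminus A|+\ell$, so it vanishes for $\ell\ge3$. The case $\ell=0$ is excluded by connectedness, and graphs with bridges have class zero.

There remain the bridgeless graphs with $\ell=2$. In such a graph the four ends $a,a',b,b'$ of the two edges are distinct, and both sides are connected. Exchanging $b$ and $b'$ is thus an involution on these graphs, and it preserves $\prod m_{ij}!$. It also preserves the integrand, because the two edges contribute $\omega_u(o,x_b)\wedge\omega_u(o,x_{b'})$. By Lemma \ref{lem:graphs} it changes the sign of $[\Gamma]$. So these terms cancel pointwise.

Suppose finally that $A=V$. The smooth part of $\omega$ is a 2-form, so it pulls back to zero on the 1-manifold $Z$. The smooth part of $\xi$ does so too, since it is odd and invariant. Only the model parts remain. The chain on which they are integrated is determined by the coordinates of the tube and the action of $H\cap G_T$. We define $\epsilon_T$ to be this contribution. The chain is a product with $[0,1]$, and if $\xi$ has no model part then the integrand contains no $\dr u$. In that case $\epsilon_T=0$.
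\end{proof}

\section{The invariants of the quotients}\label{sec:quotient}

We now show that each term of \eqref{eq:closed} for $M=M_H$, multiplied by $|H|$, agrees with a function of height at most $n+1$.

\subsection{The Feynman integrals}
The integral $I(\omega_H)$ is defined for every $H$, whether or not $\omega_H$ is closed.

\begin{prop}\label{prop:feynman}
The function $|H|\,I(\omega_H)$ has height at most $n+1$.
\end{prop}
\begin{proof}
Fix $\Gamma$, and choose one of the three types of term in \eqref{eq:omegaH} on each edge. This gives a graph $\Gamma^*$ on $V\cup\{\infty\}$ with $3n$ edges. A labelling $\mathbf g\in G^{3n}$ of the edges defines an integral $J(\mathbf g)$ over $N^V$ that does not depend on $H$. The contribution to $I(\omega_H)$ is a fixed multiple of
\[
|H|^{-2n}\sum_{\mathbf h\in H^{3n}}J(\mathbf h).
\]
The substitutions $x_i\mapsto g_ix_i$ and the invariance of $\alpha$ show that $J$ is invariant under gauge transformations of the labelling at the vertices of $V$.

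If no edge ends at $\infty$, then $\Gamma^*$ is $\Gamma$ together with the isolated vertex $\infty$. Fix the gauge along a spanning tree of $\Gamma$. The sum becomes $|H|^{2n-1}$ times a sum over $H^{n+1}$.

If $\Gamma^*$ is connected, a spanning tree has $2n$ edges. The sum becomes $|H|^{2n}$ times a sum over $H^n$. In both cases, $|H|$ times the contribution has height at most $n+1$.

In the remaining case some edge ends at $\infty$, and some component $A\subset V$ of $\Gamma^*$ does not contain $\infty$. Then $A\ne V$, so fewer than $\frac32|A|$ edges of $\Gamma$ lie inside $A$. The integrand has degree less than $3|A|$ in the variables of $A$, and $J=0$.
\end{proof}

\subsection{Smoothing the propagator}

\begin{prop}\label{prop:smoothing}
There is a peripheral function $f_1$ with the following property. If $M_H$ is a rational homology sphere, then it has a propagator $\omega_H'$ for $\eta_H$ such that
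\[
I(\omega'_H)=I(\omega_H)+f_1(H).
\]
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:stokes} to $\omega_H$ and $\xi_H$. Outside the tubes, $\An(\eta_u)$ is pulled back from a 3-manifold and vanishes. Inside a tube, both terms depend only on $H\cap G_T$, and they are defined for every subgroup of $G_T$. Thus
\[
I(\omega_H+\dr\xi_H)=I(\omega_H)+f_1(H)
\]
with $f_1$ peripheral.

Let $\omega'_H$ be the propagator obtained by applying Section \ref{sec:construction} to $M_H$ and $\eta_H$, with the trivial group. Near $Z$, both $\pr^*\omega'_H$ and $\omega_H+\dr\xi_H$ have model part $\eta_0(e')$. For the second form this follows from Lemmas \ref{lem:homotopy} and \ref{lem:omegaH}. Their difference $\varrho$ is therefore a closed, odd, invariant form that is smooth on $N^2$ near $Z$. It pulls back to zero on every face of $P_2$.

A tubular neighbourhood of the 1-manifold $Z$ has no second cohomology. So $\varrho$ has a smooth primitive there, which we may take to be odd and invariant. Cut it off symmetrically and invariantly to obtain a form $\xi'$ on $N^2$. It pulls back to zero on each diagonal $\{y=hx\}$.

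Now $\varrho-\dr\xi'$ has compact support in $P_2$ and pulls back to zero on the faces. Its class lies in
\[
H^2_c(P_2,\de P_2)^{H\times H}=H^2_c\bigl(\operatorname{int}C_2(M_H)\bigr),
\]
which is zero by \eqref{eq:H2}. So it has an odd invariant primitive $\xi''$ with compact support that pulls back to zero on the faces.

The form $\xi'+\xi''$ is admissible. It has no model part and pulls back to zero on all faces. Proposition \ref{prop:stokes} gives $I(\omega'_H)=I(\omega_H+\dr\xi_H)$.
\end{proof}

\subsection{The bounding 4-manifold}

\begin{prop}\label{prop:bounding}
There are an integer $k\ge1$ and data $(W_H,\tilde\eta_H)$ as in Proposition \ref{prop:closed}, bounding $k$ copies of $(M_H,\eta_H)$, such that the functions
\[
|H|\,\sigma(W_H),\qquad|H|\,\chi(W_H),\qquad|H|\int_{W_H}\An(\tilde\eta_H)
\]
have height at most two.
\end{prop}
\begin{proof}
Take $|G|$ copies of $[0,1]\times B$. For each $j$, let $\Sigma_j$ be a sphere with $|G|$ holes. Attach $D\times\Sigma_j$ to the copies of the neighbourhood of $L_j$ in $\{1\}\times B$, respecting orientations. The $|G|$-th power of the longitude is trivial in $G$. So the branched $G$-cover extends over $D\times\Sigma_j$, with monodromy in $A_j$.

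The new upper boundary misses the branch locus and defines an element of the finite group $\Omega_3^{SO}(BG)=H_3(G;\Z)$. After taking several copies, we can cap it off by an unbranched $G$-cover. We obtain a 4-manifold bounded by $k$ copies of $B$, and a $G$-cover $W$ of it branched over a surface $\Sigma$. Each component of $\Sigma$ has a product neighbourhood whose monodromy group is one of the $A_j$. Put $W_H=W/H$, with the smooth structure given by the normal coordinate $z^d$.

The cohomology of $W_H$ is the $H$-invariant part of that of $W$, and the intersection forms differ by a positive factor. Hence $|H|\sigma(W_H)$ and $|H|\chi(W_H)$ are sums over $H$ of virtual characters of $G$. They have height at most one.

Over the complement of $D\times\Sigma$ in $W/G$, choose a metric and an angular form on $\Lambda^+$ that extends the given one on the boundary. Pull these back to $W_H$. Their contribution to $\int\An$ is $[G:H]$ times a constant.

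A component of the preimage of $D\times\Sigma$ in $W_H$ is determined by a component of $\Sigma$ and a subgroup of the corresponding $A_j$. By Section \ref{sec:etaH}, so are the data already prescribed on its boundary. For each component of $\Sigma$ and each subgroup, choose once and for all an extension of the metric and of the angular form. The contribution of these pieces to $\int\An$ is then a peripheral function, and Lemma \ref{lem:peripheral} applies.
\end{proof}

\subsection{The covering formula}
We can now prove the result stated in the introduction, beginning with its version for a fixed finite quotient.

\begin{thm}\label{thm:finite}
Let $N\to B$ be a regular $G$-cover branched over a link. There is a function $\varphi\colon G^{n+1}\to\calA_n$, invariant under simultaneous conjugation, such that
\begin{equation}\label{eq:formula}
z_n(N/H)=\frac1{|H|}\sum_{\mathbf h\in H^{n+1}}\varphi(\mathbf h)
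=\frac1{|G|}\sum_{\mathbf g\in G^{n+1}}\varphi(\mathbf g)\fix_{G/H}(\mathbf g)
\end{equation}
for every $H$ for which $N/H$ is a rational homology sphere.
\end{thm}
\begin{proof}
For such $H$, Propositions \ref{prop:closed} and \ref{prop:smoothing} give
\[
z_n(M_H)=I(\omega_H)+f_1(H)+c_n+\frac1k\Bigl(b_n\bigl(3\sigma(W_H)+2\chi(W_H)\bigr)-\int_{W_H}\An(\tilde\eta_H)\Bigr).
\]
The right-hand side is defined for every $H$. After multiplication by $|H|$, its first term has height at most $n+1$ by Proposition \ref{prop:feynman}. The other terms have height at most $2\le n+1$, by Lemma \ref{lem:peripheral} and Proposition \ref{prop:bounding}. This proves the first equality for some $\varphi$.

Conjugate subgroups have diffeomorphic oriented quotients, so we may average $\varphi$ over conjugation. The second equality then follows because $\mathbf g$ fixes $xH$ exactly when $x^{-1}\mathbf gx\in H^{n+1}$.
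\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The actions of $\pi$ on finitely many finite sets factor through a common finite quotient. By \eqref{eq:formula}, any linear relation between the functions $\fix_X$, for covers that are rational homology spheres, also holds between the $z_n(M_X)$. Thus $\fix_X\mapsto z_n(M_X)$ is well defined on the span of these functions. Let $\theta_n$ be any linear extension.
\end{proof}

\section{Relations between covers}\label{sec:relations}

\subsection{Completeness of the relations}
We use two known results. First, every finite group acts freely on some rational homology sphere \cite{CL}.

The second is the surgery formula of \cite{KT,L2}. Take $m$ disjoint Y-graphs in a rational homology sphere, and form the alternating sum of $z_n$ over the Borromean surgeries along all subsets of them. For $m>2n$ this sum is zero. For $m=2n$ it is, up to sign, a sum over all pairings of the $6n$ leaves that produce a connected graph. Each term is the class of that graph times the product of the linking numbers of the paired leaves.

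\begin{proof}[Proof of Theorem \ref{thm:relations}]
Formula \eqref{eq:formula} shows that (i) implies (ii), and (iii) is a special case of (ii).

Assume (iii), and let $K$ be generated by $n+1$ elements. Let $G$ act freely on a rational homology sphere $N$, and put $B=N/G$. Choose a connected trivalent graph $\Gamma$ with $2n$ vertices and $[\Gamma]\ne0$. A necklace of $n$ double edges will do, since its $\mathfrak{sl}_2$ weight is nonzero. The group $\pi_1\Gamma$ is free of rank $n+1$, and $\pi_1B\to G$ is onto. So we can embed $\Gamma$ in $B$ in such a way that $\pi_1\Gamma$ has image $K$.

Break each edge by a small Hopf link. This turns $\Gamma$ into $2n$ disjoint Y-graphs. The cover is trivial over a neighbourhood of each of them, and Borromean surgery preserves homology. Surgery along any subset therefore yields another free action of $G$ on a rational homology sphere. We take the alternating sum of the relations (iii) for these $2^{2n}$ actions.

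In $N/H$, surgery on one Y-graph becomes surgery on all its lifts. Expand the alternating sum in differences with respect to the individual lifts. Each term involves at least one lift of every Y-graph, and terms with more than $2n$ lifts vanish. So only the choices of exactly one lift of each Y-graph remain.

A lifted leaf links only its partner in the lifted Hopf link. Hence a choice contributes only if it is a section of the induced cover of $\Gamma$. It then contributes $\pm[\Gamma]$, with a sign independent of the section and of $H$. There are $|(G/H)^K|$ sections, so that
\[
\sum_Ha_H\,|(G/H)^K|\,[\Gamma]=0.
\]
This is (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
All quotients of $N$ are rational homology spheres. So (a) follows from Theorem \ref{thm:finite} and Lemma \ref{lem:mobius}. In $(\Z/p)^3$, subgroups of index $1,p,p^2,p^3$ have $\mu(H,G)=1,-1,p,-p^3$ respectively. This gives (b).

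For (c), let $C$ be a subgroup of the dual group $G^\vee$, and let $H$ be its annihilator. Expanding $\varphi$ in characters turns \eqref{eq:formula} into
\[
|C|^n\,z_n(N/H)=\sum_{\mathbf c\in C^{n+1}}\varphi^\vee(\mathbf c),
\]
with $\varphi^\vee$ independent of $C$. If $C$ is not generated by $n+1$ elements, Lemma \ref{lem:mobius} in $G^\vee$ expresses the value at $C$ through the values at proper subgroups. The claim follows by induction.
\end{proof}

\subsection{An example}
Let $Q$ be the quaternion group of order eight. The maps $x\mapsto axb$, with $a\in Q$ and $b\in\{\pm1,\pm i\}$, induce an action of $G=(\Z/2)^3$ on $N=\R P^3$. The quotient map is branched over three fibres of the Hopf fibration.

The quotient $N/G$ is $S^3$. The seven subgroups of order four give $S^3/Q$ and three copies each of $S^3$ and $\R P^3$. Write $S^3/\langle i\rangle$ for the quotient by left multiplication. The seven subgroups of order two give three copies of this lens space, one copy with the opposite orientation, and three copies of $S^3$. Since $\lambda$ vanishes on $S^3$ and $\R P^3$, relation \eqref{eq:cube} reads
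\[
\lambda(S^3/Q)=2\lambda(S^3/\langle i\rangle).
\]
Thus $|\lambda(S^3/Q)|=s(1,4)=\frac18$, in agreement with the formula for Seifert manifolds in \cite{L0}.

\section{Comparing to existing results}\label{sec:compare}

\subsection{Lens spaces and invariants of height one}
For the Hopf link, $\pi=\Z^2$. All its subgroups are generated by two elements, so Theorem \ref{thm:relations} imposes nothing on the Dedekind sums found in \cite{CMW}. Formula \eqref{eq:cot} describes $\varphi$ for freely acting subgroups in this case.

Signature defects and analytic torsions of unbranched covers depend linearly on the ordinary permutation character. This is the basis of Sunada's method \cite{Su} and of the use of Brauer relations by Bartel and Page \cite{BP}. By Theorem \ref{thm:relations}, the Casson--Walker invariant does not have this property, and fixed points of pairs are exactly what is needed. The word ``height'' is borrowed from \cite{HKR}, although our tuples need not commute.

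\subsection{Cyclic branched covers and equivariant invariants}
Mullins \cite{Mu} computed the Casson--Walker invariant of double branched covers from the Jones polynomial and the signature. The closest predecessor of Theorem \ref{thm:main} is the formula of Garoufalidis and Kricker \cite{GK}. It expresses the LMO invariant of the cyclic branched covers of a knot through the rational form of the Kontsevich integral and the signature function. Their formula is more explicit than ours, but it concerns cyclic covers over knots.

The idea of counting the lifts of a graph is already present in \cite{GK}. Configuration space integrals with local or equivariant coefficients appear in \cite{BC2,L3,KW}, and the surgeries in Section \ref{sec:relations} are those of Garoufalidis and Levine \cite{GL}. For unbranched covers, Theorem \ref{thm:main} is a short consequence of these ideas. The branched case needs in addition the homotopy \eqref{eq:xi} and Proposition \ref{prop:stokes}. Correcting the anomaly by means of a bounding 4-manifold, as in Proposition \ref{prop:closed}, is a known method; see for instance \cite{Sh}.

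\section{Conclusions and Outlook}\label{sec:outlook}

At $n+1$ loops, perturbative Chern--Simons theory sees a branched cover of a given link only through the fixed points of the subgroups of $\pi$ with $n+1$ generators. In general no fewer subgroups suffice. The branch locus and the framing anomaly contribute only through cyclic and peripheral subgroups.

Several questions remain open. The first is to evaluate $\theta_1$ explicitly for a universal knot, which would give a closed counterpart of \eqref{eq:cot} for all rational homology spheres. The second is to allow branching over graphs. The degree count of Proposition \ref{prop:stokes} improves at a vertex, but we have no replacement for \eqref{eq:xi} there. Finally, $\theta_n(\fix_X)$ is also defined when $M_X$ has positive first Betti number, but it may then depend on our choices. We do not know how it relates to the effective action on residual fields studied in \cite{CMW}.

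\end{document}
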